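# Triangles are no harder than halfplanes: a short proof of the $n^{1/4}$ discrepancy bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov recently proved that any $n$ points in the plane have a two-coloring with discrepancy $O(n^{1/4})$ for all triangles. His proof uses Fisher information. We deduce the theorem from the classical bound for halfplanes by one application of the pigeonhole principle and one induction. The argument works for any set system: a discrepancy bound $O(m^\alpha)$ for all $m$-point subsets implies the same bound for all prefixes at once. We also include a short proof of the halfplane bound, so no result from discrepancy theory is assumed.

## 1. Introduction

A *coloring* of a finite set $X$ is a map $\chi:X\to\{-1,1\}$. A *partial coloring* may also take the value $0$. Colorings of subsets of $X$ are extended by zero. For any set $F$, write $\chi(F)=\sum_{p\in F\cap X}\chi(p)$. The *discrepancy* of $\chi$ on a family $\mathcal F$ is $\max_{F\in\mathcal F}|\chi(F)|$. A *prefix* of a linearly ordered set is an initial segment, possibly empty.

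We give a new proof of the two main results of Smirnov [10].

**Theorem 1 (Smirnov).** *Let $X$ be a set of $n$ points in the plane. The following hold with absolute implied constants.*

*(a) $X$ has a coloring with $|\chi(T)|=O(n^{1/4})$ for all triangles $T$.*

*(b) For every linear order on $X$, there is a coloring with $|\chi(H\cap P)|=O(n^{1/4})$ for all halfplanes $H$ and all prefixes $P$.*

**Previous work.** The earlier bound for triangles was $O(n^{1/4}\sqrt{\log n})$, from Matoušek, Welzl and Wernisch [9]. The order $n^{1/4}$ is optimal even for halfplanes, as shown by Alexander [1]; see also [3]. For halfplanes, the matching upper bound has been known since 1995.

**Theorem 2 (Matoušek [7]).** *Every set of $n$ points in the plane has a coloring with discrepancy $O(n^{1/4})$ on halfplanes.*

The only previous proof of Theorem 1 that I know is the one in [10]. It constructs a smooth density on an intersection of slabs in $\mathbb R^n$, using quadratic partitions of unity and the IMS localization formula. It bounds the Fisher information of this density by chaining and the packing lemma. It then applies an online balancing theorem of Smirnov and Vershynin [11] and iterates.

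**What is new.** We show that the step from Theorem 2 to Theorem 1(b) needs no analysis, probability or geometry. It is a case of the following statement, which appears to be new.

**Theorem 3.** *Let $0<\alpha\le 1$ and $D\ge1$. Let $\mathcal F$ be a family of subsets of an ordered $n$-element set $X$. Suppose that every $A\subseteq X$ has a coloring with discrepancy at most $D|A|^\alpha$ on $\mathcal F$. Then $X$ has a coloring with*
$$|\chi(F\cap P)|\le C_\alpha D\,n^\alpha\qquad\text{for all }F\in\mathcal F\text{ and all prefixes }P,$$
*where $C_\alpha$ depends only on $\alpha$.*

For example, the bound $O(n^{1/2-1/(2d)})$ of [7] for halfspaces in $\mathbb R^d$, with $d\ge2$ fixed, also holds for all prefixes at once.

Section 2 proves Theorem 3, and Section 3 deduces Theorem 1. A reader who knows Theorem 2 can stop there. The appendix proves Theorem 2 using only Hoeffding's inequality and basic properties of entropy. The constants are not optimized.

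**Sources of the ideas.** Obtaining a partial coloring by pigeonhole is due to Beck [2], and we iterate partial colorings as in Spencer [12]. Repeated halving is the standard construction of $\varepsilon$-approximations [9]. Wei and Yi [13] relate discrepancy to short summaries of point sets in order to prove space lower bounds. Lemma 4 below concerns the union of two set systems. For full colorings, such unions are studied in [5, 8], where the bounds lose logarithmic factors. The passage from (b) to (a) is Smirnov's.

## 2. Proof of Theorem 3

Let $|X|=n\ge1$. Call a subset of $X$ *small* if it has at most $n/32$ elements. The number of small sets is at most
$$\sum_{S\subseteq X}32^{\,n/32-|S|}=32^{n/32}\Bigl(1+\frac1{32}\Bigr)^n\le(32e)^{n/32}<2^{n/4}.$$
Taking symmetric differences with one fixed member of a family, we obtain:

> $(\ast)$ Any family of at least $2^{n/2}$ subsets of $X$ contains two that differ in more than $n/32$ points.

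As usual, a family has *hereditary discrepancy* at most $d$ if every $A\subseteq X$ has a coloring with discrepancy at most $d$ on that family.

**Lemma 4.** *Let $\mathcal F_1,\mathcal F_2$ be families of subsets of $X$ with hereditary discrepancies at most $d_1,d_2$. Then there is a partial coloring with more than $n/32$ nonzero values whose discrepancy is at most $62d_1$ on $\mathcal F_1$ and at most $62d_2$ on $\mathcal F_2$.*

*Proof.* Fix $i\in\{1,2\}$ and $A\subseteq X$. Color $A$ with discrepancy at most $d_i$ on $\mathcal F_i$, and keep the smaller color class $A'$. Then $|A'|\le|A|/2$, and
$$\bigl|\,|A\cap F|-2|A'\cap F|\,\bigr|\le d_i\qquad(F\in\mathcal F_i).$$
Halving five times in this way gives a small set $S_i(A)$ with
$$\bigl|\,|A\cap F|-32\,|S_i(A)\cap F|\,\bigr|\le(1+2+4+8+16)\,d_i=31d_i\qquad(F\in\mathcal F_i).\tag{1}$$

As $A$ ranges over the $2^n$ subsets of $X$, the pair $(S_1(A),S_2(A))$ takes at most $2^{n/2}$ values. So at least $2^{n/2}$ subsets share the same pair. By $(\ast)$, two of them, $A$ and $B$, differ in more than $n/32$ points. By (1), $\chi=\mathbf 1_A-\mathbf 1_B$ has the required properties. ∎

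We will apply the lemma after cutting $X$ into $k$ blocks. Passing to a block gains a factor of about $k^{-\alpha}$, which pays for the factor $62$ when $k$ is large.

*Proof of Theorem 3.* Fix an integer $k>2$, depending only on $\alpha$, so large that
$$\theta:=62\,(2/k)^\alpha+(31/32)^\alpha<1.$$
Put $C=62kD/(1-\theta)$. We prove the bound $Cn^\alpha$ by induction on $n$. Note that the hypothesis passes to subsets of $X$, and that a prefix of $X$ meets any subset in a prefix of that subset.

If $n\le k$, any coloring works. Otherwise, cut $X$ into consecutive blocks $X_1,\dots,X_k$, each of size at most $\lceil n/k\rceil\le 2n/k<n$. Consider the families
$$\mathcal F_1=\{F\cap X_j\},\qquad \mathcal F_2=\{F\cap P\cap X_j\},$$
where $F\in\mathcal F$, $1\le j\le k$, and $P$ is a prefix. Any $A\subseteq X$ can be colored one block at a time. Hence:

- $\mathcal F_1$ has hereditary discrepancy at most $d_1=Dn^\alpha$, by the hypothesis;
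- $\mathcal F_2$ has hereditary discrepancy at most $d_2=C(2n/k)^\alpha$, by induction.

Let $\chi'$ be the partial coloring from Lemma 4. Each set $F\cap P$ is a disjoint union of at most $k$ members of $\mathcal F_1$ and at most one member of $\mathcal F_2$. Therefore
$$|\chi'(F\cap P)|\le 62kd_1+62d_2 .$$
Fewer than $31n/32$ points remain uncolored. Color them by induction. The resulting coloring $\chi$ of $X$ satisfies
$$|\chi(F\cap P)|\le 62kDn^\alpha+62C\Bigl(\frac{2n}{k}\Bigr)^\alpha+C\Bigl(\frac{31n}{32}\Bigr)^\alpha=(62kD+\theta C)\,n^\alpha=Cn^\alpha.\qquad ∎$$

## 3. Proof of Theorem 1

Theorem 2 applies to every subset of $X$. So Theorem 3 with $\alpha=1/4$ gives (b). The halfplanes may be open or closed, since both kinds cut out the same subsets of a finite set.

For (a), order $X$ by $x$-coordinate, breaking ties arbitrarily, and take the coloring $\chi$ from (b). It suffices to treat a closed triangle $T$. Let its vertices have $x$-coordinates $a\le b\le c$. Over each of the intervals $I=[a,b]$ and $I=(b,c]$, the triangle is given by $\ell_1(x)\le y\le\ell_2(x)$, for affine functions with $\ell_1\le\ell_2$ on $I$. The indicator of this part of $T$ is
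$$\mathbf 1_{\{x\in I\}}\bigl(\mathbf 1_{\{y\le\ell_2(x)\}}-\mathbf 1_{\{y<\ell_1(x)\}}\bigr).$$
On $X$, the first factor is the difference of the indicators of two prefixes. Thus $\chi(T)$ is a signed sum of at most eight terms $\chi(H\cap P)$, each of which is $O(n^{1/4})$. ∎

## Appendix. The classical halfplane bound

This is Matoušek's entropy and chaining argument [7], included for completeness. We use the same widths as [10, §3]. In place of the packing lemma we use the idea of simplified levels [4, 6]. All implied constants are absolute.

A *trace* is the intersection of $X$ with a halfplane. Every trace can be cut out by a line avoiding $X$, so a small perturbation of $X$ destroys no trace. We may therefore assume that the segments joining points of $X$ all have different directions.

**Step 1: nets.** *For each integer $1\le s\le n$, there is a family $\mathcal N_s$ of at most $3(n/s)^2$ traces such that every trace differs from some member of $\mathcal N_s$ in at most $3(s-1)$ points.*

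Sort $X$ along a generic direction, and rotate the direction through a full turn. The order changes $n(n-1)$ times, each time by a swap of two neighbors. The traces are exactly the prefixes of these orders. A swap changes the prefix of just one size, by exchanging one point for another.

Choose a residue class modulo $s$ such that at most $n^2/s$ swaps affect sizes in this class. For each size in $\{0,\dots,n\}$ belonging to the class, record the prefix of that size at the start and after every $s$-th change to it. This records at most $n/s+1+n^2/s^2\le3(n/s)^2$ traces.

Any prefix is within $s-1$ points of a prefix of the same order whose size is in the class. That prefix is within $2(s-1)$ points of a recorded one.

**Step 2: the entropy of a rounded sum.** Let $\sigma$ be a uniformly random coloring of $X$, and let $\operatorname{Ent}$ denote Shannon entropy with natural logarithms.

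*Let $v\in\{-1,0,1\}^X$ have at most $6s$ nonzero entries, and let $\Delta>0$. Let $Z$ be $\langle v,\sigma\rangle/\Delta$ rounded toward zero, and put $q=s/\Delta^2$. Then $\operatorname{Ent}(Z)=O(\min(q,q^5))$.*

Put $p_j=\Pr(Z=j)$. Hoeffding's inequality gives $p_j\le e^{-j^2/(12q)}$ for $j\neq0$. We have $p_j\ln(1/p_j)\le\sqrt{p_j}$, and also $p_0\ln(1/p_0)\le1-p_0\le\sum_{j\ne0}\sqrt{p_j}$. Hence
$$\operatorname{Ent}(Z)\le2\sum_{j\ne0}\sqrt{p_j}\le4\sum_{j\ge1}e^{-j^2/(24q)}.$$
Now apply $e^{-x}\le r!/x^r$ with $r=1$ and with $r=5$.

**Step 3: chaining.** Let $s$ range over the powers of two in $[1,n]$. For the largest such $s$, put $\mathcal N_{2s}=\{\varnothing\}$. For each $F\in\mathcal N_s$, choose $F'\in\mathcal N_{2s}$ with $|F\triangle F'|\le6s$, and call $\mathbf 1_F-\mathbf 1_{F'}$ a *link of scale $s$*. Since $\mathcal N_1$ contains every trace, the indicator of any trace is a sum of links, one of each scale.

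For a constant $K\ge1$, put
$$t_s=s/\sqrt n,\qquad w_s=\min(t_s,1/t_s),\qquad \Delta_s=Kn^{1/4}w_s^{1/4}.$$
The sums $\sum_s w_s^{1/4}$ and $\sum_s w_s^{1/2}$ are $O(1)$, as each is bounded by two geometric series. Let $b(\sigma)$ be the list of the numbers $\langle v,\sigma\rangle/\Delta_s$, rounded toward zero, over all scales $s$ and all links $v$ of scale $s$.

The ratio $q=s/\Delta_s^2$ equals $K^{-2}t_s^{3/2}$ if $t_s\ge1$, and $K^{-2}t_s^{1/2}$ if $t_s\le1$. In both cases $\min(q,q^5)\le K^{-2}t_s^2w_s^{1/2}$. There are at most $3n/t_s^2$ links of scale $s$. By Step 2 and the subadditivity of entropy,
$$\operatorname{Ent}(b(\sigma))=O\Bigl(nK^{-2}\sum_s w_s^{1/2}\Bigr)=O(n/K^2).$$

Fix the absolute constant $K$ so that this entropy is at most $(n/2)\ln2$. Then some value of $b$ has probability at least $2^{-n/2}$, so at least $2^{n/2}$ colorings share it. By $(\ast)$, two of them, $\sigma'$ and $\sigma''$, differ in more than $n/32$ points.

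The partial coloring $\chi=(\sigma'-\sigma'')/2$ satisfies $|\langle v,\chi\rangle|\le\Delta_s$ for every link $v$ of scale $s$. Its discrepancy on halfplanes is therefore at most $\sum_s\Delta_s=O(n^{1/4})$.

Repeat the argument on the uncolored points until none remain. The total discrepancy is
$$\sum_{r\ge0}O\Bigl(\bigl((31/32)^r n\bigr)^{1/4}\Bigr)=O(n^{1/4}).$$
This proves Theorem 2. ∎
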